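\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\def\SS{\mathbb{S}}
\def\HH{\mathbb{H}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\cT{\mathcal{T}}
\def\cO{\mathcal{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Complete surfaces with parallel mean curvature vector]{Complete surfaces with parallel mean curvature vector in $\SS^2\times\SS^2$ and $\HH^2\times\HH^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complete surfaces with non-null parallel mean curvature vector of $\SS^2\times\SS^2$, and those of $\HH^2\times\HH^2$ with $|H|>1/2$, are classified. Nothing is assumed about their topology, conformal type or curvature. As a consequence, complete surfaces of constant mean curvature $H>0$ in $\SS^2\times\RR$, or $H>1/2$ in $\HH^2\times\RR$, are determined by their metric and $H$. In the hyperbolic case both results fail for $0<|H|<1/2$.
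\end{abstract}

\maketitle

\section{Introduction}

Chen \cite{C} and Yau \cite{Y} reduced the surfaces with non-null parallel mean curvature vector (PMC-surfaces) of a four-dimensional space form to constant mean curvature surfaces (CMC-surfaces) of its umbilical hypersurfaces. Torralbo and Urbano \cite{TU} took up the same problem in $M^2(\epsilon)\times M^2(\epsilon)$, where $M^2(1)=\SS^2$ and $M^2(-1)=\HH^2$. They found three families: CMC-surfaces of $M^2(\epsilon)\times\RR$, products of curves, and a family of invariant surfaces. They proved that there are no others if the extrinsic normal curvature $\bar K^\perp$ vanishes, as it does on spheres. They also showed that the general problem amounts to finding all pairs of isometric CMC-immersions in $M^2(\epsilon)\times\RR$ with the same mean curvature.

Later results also need an additional hypothesis (see the survey \cite{MTV}). The closest work is that of Daniel, Domingos and Vit\'orio \cite{DDV}. They treated constant Gauss curvature, and found the first examples with $\bar K^\perp\not\equiv0$, in $\HH^2\times\HH^2$ with $|H|<1/2$. Isometric minimal immersions were studied by Daniel \cite{D2}, and PMC-spheres of $\SS^2\times\HH^2$ by Stas and Van der Veken \cite{SV}.

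Here we prove (Theorem~\ref{main}) that
\begin{quote}
{\it every complete PMC-surface of $\SS^2\times\SS^2$, and every complete PMC-surface of $\HH^2\times\HH^2$ with $|H|>1/2$, belongs to one of the three families of Torralbo and Urbano.}
\end{quote}
Corollary~\ref{rigid} is the corresponding rigidity theorem for CMC-surfaces. The number $1/2$ cannot be lowered, and Example~\ref{ex} shows this with surfaces of non-constant curvature. We do not classify incomplete surfaces, nor those of $\HH^2\times\HH^2$ with $|H|\le1/2$.

The idea is to regard $z$ and $\bar z$ as independent variables. The conformal factor of a CMC-surface is, up to a constant factor, the sum of two solutions of the sinh-Gordon equation, and so it extends meromorphically to $\Sigma\times\bar\Sigma$ (section 3). If the extension vanishes along a curve, we compare the two immersions along that curve (section 4). If it has no zeros, an estimate of Schottky type and Liouville's theorem finish the proof (section 5).

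Several tools come from elsewhere. A sinh-Gordon equation for CMC-surfaces of the Heisenberg group appears in \cite{B}. The extension argument is the loop group method of \cite{DPW}, complexified as in \cite{DKP}. Section 5 adapts Nevanlinna's lemma on the logarithmic derivative and Clunie's way of using it \cite{H}.

\section{Preliminaries and examples}

Surfaces are connected. We use the following results of \cite{TU} (Theorems 1 and 3, Corollaries 1 and 3), where $\Sigma$ is a simply-connected Riemannian surface.
\begin{enumerate}[(a)]
\item Up to congruences, PMC-isometric immersions of $\Sigma$ in $M^2(\epsilon)\times M^2(\epsilon)$ correspond to pairs of CMC-isometric immersions of $\Sigma$ in $M^2(\epsilon)\times\RR$, all with the same $|H|$. If $\nu_1,\nu_2$ are the vertical components of the two unit normals, then $\bar K^\perp=\epsilon(\nu_1^2-\nu_2^2)/2$.
\item $\bar K^\perp=0$ if and only if the immersion is locally in one of the three families of Theorem~\ref{main}. This holds when $\Sigma$ is a sphere.
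\item If $\nu_1^2=\nu_2^2$, the two CMC-immersions are congruent after composing one of them with an isometry of $\Sigma$.
\end{enumerate}

Consider a CMC-immersion in $M^2(\epsilon)\times\RR$ with $H>0$ and height function $h$. Write its metric as $4\rho^2|dz|^2$, and put $w=\bar z$, $x=\rho\nu$, $\gamma=h_z$. Let $2p\,dz^2$ be the $(2,0)$-part of its second fundamental form, and let $Q=4Hp-\epsilon\gamma^2$. Then $Q\,dz^2$ is twice the Abresch--Rosenberg differential, $\Delta=\rho^{-2}\partial_z\partial_w$ and $K=-\Delta\log\rho$. The integrability conditions \cite[section 4]{TU} are
\begin{equation}\label{int}
\begin{gathered}
\gamma\bar\gamma+x^2=\rho^2,\qquad \gamma_w=2H\rho x,\qquad \rho\gamma_z=2\gamma\rho_z+2xp,\qquad Q_w=0,\\
\nu_z=-H\gamma-p\bar\gamma/\rho^2,\qquad p\bar p=\rho^4(H^2-K+\epsilon\nu^2),
\end{gathered}
\end{equation}
and their conjugates. Put $q=Q\bar Q$ and $a^2=1+4\epsilon H^2$. From \eqref{int} one gets the Jacobi equation and a formula of Espinar and Rosenberg \cite{ER}:
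\begin{equation}\label{nu}
\begin{aligned}
\Delta\nu&=\bigl(2K-\epsilon(a^2+\nu^2)\bigr)\nu,\\
|\nabla\nu|^2&=(a^2-\nu^2)\Bigl(\frac\epsilon4(a^2+3\nu^2)-K\Bigr)-\frac{\epsilon q}{4\rho^4}.
\end{aligned}
\end{equation}
They imply that $\alpha=a\rho+x$ and $\beta=a\rho-x$ both solve the sinh-Gordon equation
\begin{equation}\label{sG}
4(\log\alpha)_{zw}=\epsilon\,(q\alpha^{-2}-\alpha^2).
\end{equation}
If $4H^2+\epsilon>0$, then $a\notin[-1,1]$, so $\alpha$ and $\beta$ do not vanish on $\Sigma$.

Call the immersion {\it invariant} if, in some conformal parameter, $Q$ is constant and $\rho,x,\gamma$ depend only on $z+w$. Then the metric is $ds^2+\rho(s)^2dy^2$, and $\gamma=2H(k(s)+ic)$ with $c\in\RR$ and $k_s=x$. If $x\not\equiv0$, the third equation in \eqref{int} is a linear O.D.E. for $\rho^2$ as a function of $k$. Solving it,
\begin{equation}\label{inv}
\rho^2=-\epsilon k^2+b_1k+b_0,\qquad k_s^2=\rho^2-4H^2(k^2+c^2),
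\end{equation}
with $b_0,b_1$ constant. Conversely, non-constant solutions of \eqref{inv} give solutions of \eqref{int}. If $x\equiv0$, then $\rho$ is constant.

\begin{example}\label{ex}
Let $\epsilon=-1$, $0<H<1/2$, $\lambda^2=1-4H^2$ and $C\ge0$. On $\RR^2$ take the complete metric with $\rho^2=\cosh^2\lambda s+C$. Two solutions of \eqref{inv} are
\[
k_1=\cosh\lambda s,\quad 4H^2c_1^2=C+\lambda^2,\qquad\quad k_2=\sinh\lambda s,\quad 4H^2c_2^2=C+4H^2 .
\]
By (a) they define a complete PMC-surface of $\HH^2\times\HH^2$ with $\bar K^\perp=\lambda^2/2\rho^2>0$. For $C=0$ it is one of the surfaces of \cite{DDV}. For $C>0$ its Gauss curvature is not constant. Pairs of this kind with $H=0$ are discussed in \cite{D2}.
\end{example}

\begin{definition}
An {\it exceptional pair} consists of two CMC-isometric immersions of a complete, non-compact, simply-connected surface $\Sigma$ in $M^2(\epsilon)\times\RR$, with the same $H>0$, such that $4H^2+\epsilon>0$ and $\nu_1^2\not\equiv\nu_2^2$.
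\end{definition}

We shall prove that no such pair exists. Until section 6 we fix one. We write $[X]=X_1-X_2$, $\|Q_j\|=|Q_j|/\rho^2$ and $f=Q_1/Q_2$. The first part of the next lemma shows that $Q_j\not\equiv0$.

\begin{lemma}\label{ends}
There is no sequence of balls of $\Sigma$, with radii tending to infinity, on which $\sup\|Q_j\|\to0$.

Suppose moreover that $f$ is not constant and that $Q_1dz^2=R(f)\,df^2$, where $R$ is an algebraic function with compact Riemann surface $X$. Call a point of $X$ over $f=\infty$ an end if $R\,df^2$ has a pole of order at least two there.
\begin{enumerate}[1.]
\item If $|f|>1$ somewhere on $\Sigma$, then not all the points over $\infty$ are ends.
\item If $\rho$, written in the parameter $f$, is an algebraic function of $(f,\bar f)$, then there are no ends.
\end{enumerate}
\end{lemma}

\begin{proof}
On such balls the second fundamental form is bounded. A subsequence converges to a complete CMC-surface with $Q=0$, which is a sphere because $4H^2+\epsilon>0$ \cite{AR}. Then $\Sigma$ would be compact.

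The Gauss equation gives $\bigl|\|Q_1\|-\|Q_2\|\bigr|\le4H+2$. So $\|Q_1\|$ and $K$ are bounded where $|f|\ge1+\delta$. Let $\phi:\Sigma\to X$ be the natural map. An end is at infinite distance for the metric $|R\,df^2|$. Hence, if $\phi(z_n)$ tended to an end, then $f\to\infty$ and $\|Q_2\|\to0$ on arbitrarily large balls about $z_n$, which is impossible. It therefore suffices to lift to $\Sigma$ a generic path that goes from a point of $\phi(\Sigma)$ to an end. If a maximal lift stops earlier, it is divergent, and its image converges to a point $x_0$ where $R\,df^2$ is finite and non-zero.

In case 1 we take the path inside $\{|f|>1\}$. Let $z_n$ diverge along the lift, and let $r$ be the supremum of the radii for which $\phi\to x_0$ uniformly on the balls about $z_n$. If $r<\infty$, then $K$ and $|d\phi|$ are bounded on balls of a slightly larger radius. Any limit of $\phi$ on them is holomorphic and equals $x_0$ on a continuum, so it is constant. Thus $r=\infty$, and $\|Q_1\|\to0$ on arbitrarily large balls, a contradiction.

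In case 2 the singularities of $\rho$ in the $f$-plane form finitely many arcs and points. Our path misses the points and crosses the arcs transversally, at points where all branches of $\rho$ have Puiseux expansions. The lift has infinite length. So $x_0$ is a crossing point, and on a half-disc on the side of arrival $\rho$ is comparable to $\mathrm{dist}^{-m}$, with $m\ge1$ and $\mathrm{dist}$ the distance to the arc. This half-disc lifts to $\Sigma$ and contains arbitrarily large balls on which $\|Q_1\|\to0$, again a contradiction.
\end{proof}

\section{Complexification}

The data are real-analytic. We now regard $z,w$ as independent, so that the data are holomorphic near the diagonal of $\Sigma\times\bar\Sigma$. A bar denotes the extension of the conjugate function. Formulae will be written for $\epsilon=1$. When $\epsilon=-1$ they hold after multiplying $\rho,x,h,\gamma,\bar\gamma,p,\bar p$ by $i$ and dividing $H$ by $i$, which does not change $a,\nu,Q,\bar Q$. The equations \eqref{sG} for $\alpha$ and $\beta$ are equivalent to
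\begin{gather}
\rho x_{zw}+x\rho_{zw}-\rho_zx_w-\rho_wx_z+(a^2\rho^2+x^2)\rho x=0,\label{odd}\\
xx_{zw}-x_zx_w+a^2(\rho\rho_{zw}-\rho_z\rho_w)+\tfrac14(x^4+6a^2x^2\rho^2+a^4\rho^4-q)=0.\label{even}
\end{gather}

\begin{lemma}\label{ext}
Let $\mathcal U\subset\CC^2$ be a convex domain with projections $U,U'$. Let $c\in\CC$, and let $E(z)$, $\tilde E(w)$ be holomorphic on $U$, $U'$. Every nowhere vanishing holomorphic solution on $\mathcal U$ of $(\log\alpha)_{zw}=c\alpha^2-E\tilde E\alpha^{-2}$ extends meromorphically to $U\times U'$.

If the coefficients converge, and such solutions converge on $\mathcal U$ to such a solution, then the extensions converge locally uniformly off a proper analytic subset. This subset is empty if the limit is holomorphic and nowhere zero on $U\times U'$.
\end{lemma}

\begin{proof}
With $u=\log\alpha$, the equation says that
\[
F^{-1}dF=\begin{pmatrix}u_z/2&\lambda^{-1}\alpha\\ \lambda^{-1}E/\alpha&-u_z/2\end{pmatrix}dz+
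\begin{pmatrix}-u_w/2&\lambda\tilde E/\alpha\\ \lambda c\alpha&u_w/2\end{pmatrix}dw
\]
has a solution $F$ on $\mathcal U$ with values in the twisted loop group of $SL(2,\CC)$. On the big cell of this group there is a unique Birkhoff factorization $M=M_-\,\mathrm{diag}(\delta,\delta^{-1})\,M_+$ with $M_-(\infty)=M_+(0)=I$. The complement of the big cell is a divisor, and $\delta$ is meromorphic \cite{PS,DPW}.

Given $(z,w)\in U\times U'$, choose $(z,w'),(z',w)\in\mathcal U$ and put
\[
\alpha(z,w)=\delta\bigl(F(z',w)^{-1}F(z,w')\bigr)\sqrt{\alpha(z,w')\alpha(z',w)} .
\]
Moving $w'$ multiplies the loop on the right by a positive loop, whose value at $\lambda=0$ compensates the change of the square root. The same happens with $z'$ on the left. So the formula is independent of the choices, and taking $z'=z$, $w'=w$ shows that it extends $\alpha$. It also gives the convergence wherever the limit loop is in the big cell. If the limit is regular on $U\times U'$, its frame is defined there and provides the factorization at every point.
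\end{proof}

Applying this on an exhaustion of $\Sigma$ by discs, $\rho$ and $x_j$ become meromorphic on $\Sigma\times\bar\Sigma$. So do $\gamma_j,\bar\gamma_j$. Indeed, \eqref{int} gives
\[
(a^2-\nu^2)\gamma^2+4H\nu_z\gamma+(1-\nu^2)Q=0 .
\]
If this equation were irreducible, its second root $\tilde\gamma$ would also satisfy $\tilde\gamma_w=2H\rho x$. Then $\gamma-\tilde\gamma$ would be a meromorphic function of $z\in\Sigma$, contradicting irreducibility.

\begin{proposition}\label{dich}
One of the following holds.
\begin{enumerate}[1.]
\item $\rho$ vanishes along a curve of $\Sigma\times\bar\Sigma$, called a zero curve. At its generic point the curve is transverse to both factors, $\rho$ has a simple zero, the data are holomorphic and $x_1x_2\ne0$.
\item $g=1/\rho$, $\nu_1$, $\nu_2$ and $\kappa=\rho[\nu^2]$ are holomorphic on $\Sigma\times\bar\Sigma$.
\end{enumerate}
\end{proposition}

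\begin{proof}
Horizontal and vertical lines meet the diagonal, so they are neither zeros nor poles of $\rho,\alpha_j,\beta_j$. Along any other curve, \eqref{sG} shows that $\alpha$ and $\beta$ have order $0$ or $\pm1$. In the latter case it determines the leading coefficient up to sign.

Suppose that both have the same order $k=\pm1$. Then $\gamma\bar\gamma=\rho^2-x^2$ has order $2k$, while $\gamma_w=\bar\gamma_z=2H\rho x$ has order at least $2k+1$. For $k=-1$ this forces $\gamma,\bar\gamma$ to be regular. For $k=1$ it forces each of them to have order $0$ or at least $4$. Both are absurd.

If the orders are different, then $\nu=\pm a$ on the curve and $\rho$ has order $0$ or $-1$. If both are $0$, then $\rho$ vanishes at most to first order, by uniqueness in the Cauchy problem for $\alpha$ and $-\beta$. The statement follows.
\end{proof}

In both cases we shall meet the following limit of \eqref{odd}, in which $\rho\to0$ and $A,B,s_j$ stand for $\rho_z/\rho$, $\rho_w/\rho$, $x_j^2$:
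\begin{equation}\label{lin}
A_w=B_z,\quad A_w+\Bigl(A-\frac{Q_j'}{4Q_j}\Bigr)\Bigl(B-\frac{\bar Q_j'}{4\bar Q_j}\Bigr)+s_j=0,\quad s_j^2=Q_j\bar Q_j,\quad j=1,2.
\end{equation}
Its solutions will arise in abstract differential fields. By Seidenberg's theorem \cite{S}, a finitely generated differential extension of a finitely generated differential field of meromorphic functions can be realized by meromorphic functions on a smaller domain. So we may treat them as functions.

\begin{lemma}\label{helm}
Let $Q_1,Q_2$ come from the exceptional pair, with $f$ non-constant. Then \eqref{lin} has no solution, whatever non-zero functions of $w$ are put in the place of $\bar Q_1,\bar Q_2$.
\end{lemma}

\begin{proof}
Exchanging the indices, assume that $|f|>1$ somewhere. We show that $Q_1dz^2=R(f)df^2$ with $R$ algebraic and all points over $\infty$ ends, against Lemma~\ref{ends}.

If $\bar Q_1/\bar Q_2$ is constant, choose $w$ so that $\bar Q_1=1$. Subtracting the two equations gives $B=4[s]f/f'$, a non-zero function of $z$. Then $A$ depends only on $z$, so $B_z=A_w=0$. Hence $\sqrt{Q_1}\,dz=c_1\,df/(f-c_2\sqrt f)$, as required.

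Otherwise choose parameters with $f=e^{4z}$, $\bar Q_1/\bar Q_2=e^{4w}$ and $s_{1,2}=Se^{\pm\sigma}$. Here $\sigma=z+w$, $S=\varphi(z)\psi(w)$ and $Q_1=\varphi^2e^{2z}$. Put
\[
m=\varphi'/\varphi,\quad n=\psi'/\psi,\quad V=2S\sinh\sigma,\quad W=\tfrac14+S\cosh\sigma .
\]
Define $u$ by $d\log(u\sqrt S)=A\,dz+B\,dw$. Then \eqref{lin} becomes $u_z+u_w=Vu$, $u_{zw}=-Wu$. Let $A_0=u_z/u$ and $B_0=V-A_0$. Applying $\partial_z\partial_w$ to the first equation we obtain
\begin{gather}
(m-n)A_0=V_z+mn+2+\tfrac32(m+n)\coth\sigma,\label{A0}\\
(A_0)_w=(B_0)_z=-A_0B_0-W.\label{A1}
\end{gather}
If $m\equiv n$, both are constant and \eqref{A0} is impossible. So we can substitute \eqref{A0} in \eqref{A1}.

Let $k_z$ and $k_w$ be the fields of meromorphic functions of $z$ and of $w$. After clearing denominators, $(A_0)_w+(B_0)_z+2A_0B_0+2W=0$ is an identity in $k_z\otimes_\CC k_w$. The coefficient of its double pole at $\sinh\sigma=0$ shows that $(m+n)^2=0$ modulo $e^{2z}e^{2w}-1$. The quotient ring is the tensor product of $k_z$ and $k_w$ over $\CC(e^{2z})$, which is reduced. Hence $m$ is a rational function of $e^{2z}$ and $n(w)=-m(-w)$.

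Now the second equality in \eqref{A1} is a quadratic equation for $S$ over $\CC(e^z,e^w)$, with leading term $V_zV_w/(m-n)^2\not\equiv0$. So $\varphi$ is algebraic in $e^z$, and each of its branches is asymptotic to $Ce^{kz}$ as $z\to+\infty$, where $k=m(+\infty)$. It remains to see that $k\ge-1$.

If $k<-1$, then $V\to0$, and \eqref{A1} gives $A_0\to\pm1/2$. Letting then $w\to-\infty$ in \eqref{A0} gives $2-k^2=\pm k$, so $k=-2$. Thus
\[
A_0=\frac12+\frac{V}{n+2}+O(e^{-2z}),\qquad B_0=-\frac12+\frac{(n+1)V}{n+2}+O(e^{-2z}),
\]
with $V$ of order $e^{-z}$. The equality $(A_0)_w=(B_0)_z$ yields $n'=2(n+1)(n+2)$, which is incompatible with $n(-\infty)=2$.
\end{proof}

\section{Pairs with a zero curve}

The computations in this section, up to Lemma~\ref{sym} included, are local. They hold for any two holomorphic solutions of \eqref{int} with the same $\rho$, with $[\nu^2]\not\equiv0$, and with a zero curve.

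Choose the parameters so that the curve is $\tau=0$, where $\tau=z+w$, $t=z-w$, and so that $\rho=\tau+b_0(t)\tau^2+\cdots$. A prime denotes $d/dt$, and $x,p,\bar p$ now denote values on the curve. There \eqref{int} gives $p\bar p=-1$, $\gamma=-px$, $\bar\gamma=-\bar px$. For each immersion put
\[
N=x^2,\qquad \xi=x'/x,\qquad e=-H(p+\bar p),\qquad \iota=H(p-\bar p).
\]
Then, on the curve,
\begin{equation}\label{Qc}
Q=-p^2(N-2e-2\iota),\qquad \bar Q=-\bar p^2(N-2e+2\iota).
\end{equation}
So $x$ and $p$ determine $Q,\bar Q$, and then $\alpha,\beta$ through the Cauchy problem for \eqref{sG}.

We compare the two immersions with the following identity of \cite[equation (M5)]{DDV}, valid on every CMC-surface:
\begin{equation}\label{M5}
\begin{split}
0={}&(H^2-K+\nu^2)\bigl(\Delta K-4(K-1-H^2)(K+2\nu^2)\bigr)+|\nabla K|^2\\
&-6\nu\langle\nabla K,\nabla\nu\rangle-2H\nu\langle\nabla K,\nabla h\rangle+6H(H^2-K-\nu^2)\langle\nabla\nu,\nabla h\rangle\\
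&+4H^2\nu^2(H^2-K-2+3\nu^2).
\end{split}
\end{equation}
Let $\mathcal E$ be $\rho^2$ times the difference of the right hand sides for $j=1,2$.

As $p_w$ and $\bar p_z$ vanish on the curve, the Gauss equation at order $\tau$ gives $b_0=p_j'/p_j$. Equation \eqref{odd} gives $x_\tau=b_0x$. The coefficient of $\tau^{-7}$ in $\mathcal E$ is then $4b_0[N]$. If $[N]\equiv0$, we may assume $x_1=x_2$. Then \eqref{odd} and \eqref{even} give $q_1=q_2$ on the curve, that is, $e_1=e_2$. Since $p_1=p_2$ would imply $[\nu^2]\equiv0$, we get $p_1p_2=-1$ and so $b_0=-b_0$. In all cases {\it $b_0=0$ and $p_1,p_2$ are constant}.

Let $x^{(k)}$ be the coefficient of $\tau^k$ in $x$. Equations \eqref{odd}, \eqref{even} and \eqref{Qc} give $\rho=\tau+b\tau^3+\rho_5\tau^5+\cdots$ and
\begin{equation}\label{E}
2xx''-x'^2+1=(6b+e)N+N^2,\quad\text{i.e.}\quad 6b=2\xi'+\xi^2+N^{-1}-e-N,
\end{equation}
together with
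\begin{align*}
2x^{(2)}&=6bx+x^3-x'',\qquad\qquad 3x^{(3)}=\iota x',\\
4x^{(4)}&=(x^{(2)})''+(4b-3N)x^{(2)}+bx''-2b'x'+(b''-a^2-bN-20\rho_5)x,\\
20\rho_5&=2b''+6b^2+2x'^2-4bN+\tfrac56eN-\tfrac23N^2-\tfrac12a^2-\tfrac56 .
\end{align*}
The other ingredients of \eqref{M5} are
\begin{gather*}
K=\tau^{-4}-4b\tau^{-2}+b''+13b^2-14\rho_5+\cdots,\\
\nu^2=N\tau^{-2}+n_0+\tfrac13\iota N'\tau+n_2\tau^2+\cdots,\\
2Hh_\tau=ex-\iota x'\tau+\tfrac12(ex''+4H^2x)\tau^2+\cdots,\qquad 2Hh_t=-\iota x+ex'\tau+\cdots,
\end{gather*}
where $n_0=2xx^{(2)}-2bN$ and $n_2=2xx^{(4)}+(x^{(2)})^2-4bxx^{(2)}+(3b^2-2\rho_5)N$.

The coefficients of $\tau^{-6}$ and $\tau^{-5}$ in $\mathcal E$ are $[24n_0-8N^2+7eN]$ and $7[\iota N']$. By \eqref{E}, their vanishing means
\begin{gather}
[12x'^2-24bN-4N^2+5eN]=0,\quad\text{i.e.}\quad \bigl[N(\xi^2-\xi'+\tfrac98e)\bigr]=0,\label{I4}\\
[\iota N']=0.\label{I5}
\end{gather}
The coefficient of $\tau^{-4}$ gives
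\begin{equation}\label{I6}
\begin{split}
\bigl[\,&48n_2-48bn_0-12b'N'+(12b''+108b^2-104\rho_5-4-2H^2)N\\
&+16bN^2-16Nn_0+e(\tfrac12n_0+\tfrac72xx''+3x'^2+3N^2-20bN)\bigr]=0 .
\end{split}
\end{equation}

\begin{lemma}\label{pole}
Suppose that $N_1,N_2$ and their derivatives generate the function field of an algebraic curve. At a pole of $\omega=[N]$, after exchanging the indices if necessary, $N_2/N_1$ vanishes and $N_1dt^2$ has a pole of order at least two.
\end{lemma}

\begin{proof}
Let $u$ be a local parameter and $d=u'/u$, so that $y'/y=(\operatorname{ord}y+o(1))d$ for every $y\neq0$. Let $-2i$, $-l$, $-k$ be the orders of $N_1$, $\omega$, $d$. We may assume that $N_2/N_1$ is finite, so $0<l\le2i$. Then
\[
\xi_1^2-\xi_1'=\bigl(i(i-k)+o(1)\bigr)d^2,
\]
and the same holds for $\xi_2$ if $N_2/N_1$ does not vanish.

Suppose $l=2i$. Then \eqref{I4} excludes $i<k$, so $N_1dt^2$ has a pole of order at least two. If $N_2/N_1$ did not vanish, subtracting the equations \eqref{E} would give $\omega=o(d^2)+O(1)$, that is, $i<k$.

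Suppose $l<2i$. Then $[\xi]\sim(i-l/2)\,d\,\omega/N_1$. Subtracting the equations \eqref{E} gives $N_1/d^2\to(2i-l)(i-l-k)$, which forces $k=i$. Now the second form of \eqref{I4} has leading term $-(i-l/2)(3i-l)\,\omega d^2\ne0$, a contradiction.
\end{proof}

\begin{lemma}\label{sym}
If $N_1$ and $N_2$ are not constant, then $1,N_1,N_2$ are linearly independent. Consequently $\iota_1=\iota_2=0$, $Q_j=\bar Q_j=N_j-2e_j$ on the curve, and $f$ is not constant.
\end{lemma}

\begin{proof}
Suppose that $N_2=AN_1+B$. If $N_1=N_2$, then \eqref{E} and \eqref{I5} give $p_1=p_2$, which has been excluded.

Let $A=1$, so that $\omega=[N]$ is a non-zero constant, and let $M=(N_1+N_2)/2$. Equations \eqref{E} and \eqref{I4} give $0=\omega''=4(3b+M)\omega-[eN]/4$, and then $M'^2=\frac32N_1N_2[eN]/\omega$. Thus \eqref{E} becomes a polynomial identity in $M$. Its values at $N_1=0$ and $N_2=0$ and its leading coefficient give
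\[
e_1=-e_2=\frac{8}{3\omega},\qquad \omega=-2e_1 .
\]
Hence, for each immersion, $e^2=-4/3$, $N=M-e$ and
\begin{gather*}
b=-\tfrac{17}{48}M,\qquad x'^2=-\tfrac38M(M+e),\qquad x''=-\tfrac38(2M+e)x,\\
\rho_5=\tfrac{901}{7680}M^2+\mathrm{const},\quad n_0=\tfrac1{24}N(8M-15e),\quad n_2=N(\tfrac1{60}M^2+\mathrm{const}).
\end{gather*}
The left hand side of \eqref{I6} is now a polynomial in $M$, in which the coefficient of $[e]M^2$ is
\[
-\tfrac45-\tfrac{391}{24}-\tfrac{1309}{120}+\tfrac{34}3+\tfrac{62}3+\tfrac{13}2=\tfrac{21}2 .
\]
So $M$ is constant, a contradiction.

Let $A\ne1$. If $B=0$, then \eqref{E} gives $[N^{-1}-e-N]=0$, so $N_1$ is constant. If $B\ne0$, the difference of the equations \eqref{E} and equation \eqref{I4} both take the form $N_1''=\Phi(N_1)N_1'^2+\Psi(N_1)$, with $\Phi,\Psi$ rational. At infinity $\Psi$ has degree three in the first equation and at most one in the second. So $N_1'$ is algebraic over $\CC(N_1)$, and this contradicts Lemma~\ref{pole}.

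The consequences follow from \eqref{I5} and \eqref{Qc}.
\end{proof}

\begin{proposition}\label{nozero}
An exceptional pair has no zero curve.
\end{proposition}

\begin{proof}
Suppose that it has one.

{\it Step 1: $N_1$ and $N_2$ are not constant.}
If $N_2$ is constant, the data of the second immersion depend only on $\tau$. By analytic continuation, in a flat parameter of $Q_2$ on $\Sigma$ they are annihilated by a constant complex vector field. As they are real data, the field can be taken real or the data are constant. So the immersion is invariant.

Let $\lambda^2=4H^2+\epsilon$. By \eqref{inv}, $k=k_0+m\cos(\lambda s+\theta)$, and $\rho^2$ is a trigonometric polynomial with second harmonic $-\frac\epsilon2m^2\cos(2\lambda s+2\theta)$. The Killing field $\partial_y$ extends to $\Sigma$. It has no zeros, because $Q_2dz^2$ takes a non-zero constant value on it. So $\Sigma=\CC$, with $\rho$ periodic and positive. Then $Q_1$ is a bounded entire function, so $N_1$ is constant, and the first immersion is invariant in the same parameter. The second harmonic of $\rho^2$ determines $x^2=k_s^2$. Hence $\nu_1^2=\nu_2^2$, a contradiction.

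By Lemma~\ref{sym} we may now take $z=f$, $w=-\bar f$ as parameters near a generic point of the curve. The curve is $z+w=0$, and $\bar Q_j(w)=Q_j(-w)$.

{\it Step 2: the data and all their derivatives generate a finitely generated field.}
Let $D,\bar D$ be the covariant derivatives along $\partial_z/\rho$, $\partial_w/\rho$. Put $T=\gamma/\rho$, $P=p/\rho^2$ and $\langle X,Y\rangle=[X\bar Y]$. We have $\bar DP=\nu T$, $\bar DDP=D(\nu T)+4KP$ and $\langle P,P\rangle=[\nu^2]$.

Applying $D$ and $\bar DD$ to the last relation, we see that $\langle DP,P\rangle$ and $\langle DP,DP\rangle$ are polynomials in $\nu_j,T_j,P_j$ and their conjugates. If the vectors $P=(P_1,P_2)$ and $DP$ are independent, one more differentiation expresses $D^2P$ rationally in $\nu_j,T_j,P_j,DP_j$ and their conjugates. If they are dependent, $DP$ itself is rational in $\nu_j,T_j,P_j$ and their conjugates. So the rational expressions in these quantities that do not depend on the frame form a finitely generated field. It is stable under $\partial_z=D/Df$ and $\partial_w$. Adjoining $\rho$ we get the required field $\mathcal F$.

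{\it Step 3: $\mathcal F$ is algebraic over $\CC(z,w)$.}
Choose a smooth affine variety $V$ with function field $\mathcal F$, on which $\partial_z,\partial_w$ and the data are regular and $\rho,\alpha_j,\beta_j,Q_j,\bar Q_j$ do not vanish. Through the two commuting flows, each point of $V$ determines a germ of a pair of solutions of \eqref{int}. Different points give different germs.

Take a generic point of the zero curve as origin. For small $\delta$, our pair maps a neighbourhood of the closure of the convex set
\[
\mathcal U=\{|z|<2\delta,\ |w|<2\delta,\ |z+w-\delta|<\delta/2\}
\]
into $V$. Let $y_0$ be the image of a point of $\mathcal U$. The pairs given by points near $y_0$ are defined on $\mathcal U$. By Lemma~\ref{ext} they extend to a neighbourhood of the origin, where they are close to ours. So they have zero curves with $N_1,N_2$ non-constant, and Lemma~\ref{sym} applies to them.

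Let $d$ be the transcendence degree of the differential field generated by $z,Q_1,Q_2$. Functions of $z$ and functions of $w$ are algebraically independent, so $\dim V\ge2d$. Suppose that $\dim V\ge3$. Then $\dim V-d-1\ge1$. So there is a holomorphic one-parameter family of different pairs through ours, all with the same $Q_1(z),Q_2(z)$.

All of them have the zero curve $z+w=0$. If $\pi(z)$ is the value of $\rho_z$ on it, Lemma~\ref{sym} gives $x_j^2=Q_j+2e_j\pi$ there, with $e_j^2=-4H^2$. The Cauchy data of $\alpha_j$ and $-\beta_j$ are $(x_j,\pm a\pi)$. So $\pi$ determines the pair up to finitely many choices, and it must depend on the parameter of the family. Therefore $\pi$ is transcendental over the field $k_z$ of meromorphic functions of $z$.

Let $\Pi=\pi_z/\pi$. Using $N_j=x_j^2/\pi$ and $dt^2=4\pi\,dz^2$, equation \eqref{I4} takes the form
\begin{equation}\label{Pi}
\Pi_z=\Phi_0+\Phi_1\Pi+\pi\Phi_2\Pi^2,
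\end{equation}
where the $\Phi_i\in k_z(\pi)$ are regular at $\pi=0$, because $Q_1\ne Q_2$.

There is a valuation of $k_z(\pi,\Pi)$ over $k_z$ at which $\pi$ vanishes and $\Pi$ is finite. This is clear if $\Pi$ is transcendental over $k_z(\pi)$. Otherwise take any zero of $\pi$. If $\Pi$ had a pole there, $\Pi_z$ would have the same order as $\Pi^2$, against \eqref{Pi}.

Let $\mathcal A$ be the ring generated over $k_z$ by $\pi$, $\Pi$, $x_j^{\pm1}$ and the inverses of the denominators of the $\Phi_i$. It is a differential ring, and $\pi\mathcal A$ is a proper differential ideal. Choose a prime differential ideal containing it.

The Taylor coefficients of $\alpha_j$, $\beta_j$ and $\rho/\pi$ in $z+w$ belong to $\mathcal A$. Modulo $\pi$, uniqueness in the formal Cauchy problem gives $\alpha_j=-\beta_j=q_j^{1/4}$. Dividing \eqref{odd} by $\rho x$ and reducing, we obtain a solution of \eqref{lin} in a field of Laurent series. This contradicts Lemma~\ref{helm}. So $\dim V=2$.

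{\it Step 4.}
Now $\rho$ is algebraic in $(f,\bar f)$, and $Q_j,N_j$ are algebraic in $f$. By Lemma~\ref{sym}, $[N]$ is not constant, so it has a pole. By Lemma~\ref{pole}, after exchanging the indices if necessary, $f=(N_1-2e_1)/(N_2-2e_2)$ is infinite there, and $Q_1dz^2$ has a pole of order at least two. This is an end, against part 2 of Lemma~\ref{ends}.
\end{proof}

\section{Pairs without zero curves}

By Propositions~\ref{dich} and~\ref{nozero}, the functions $g=1/\rho$, $\nu_j$ and $\kappa=\rho[\nu^2]$ are holomorphic on $\Sigma\times\bar\Sigma$.

\begin{lemma}\label{bdd}
The Gauss curvature of $\Sigma$ is bounded.
\end{lemma}

\begin{proof}
Otherwise the usual blow-up of the first immersion, at scales $r_n\to0$, converges to a complete non-flat minimal surface of $\RR^3$. On its universal covering $\rho_\infty=|\psi_1|^2+|\psi_2|^2$, where $\psi_1,\psi_2$ are holomorphic and $\psi_2/\psi_1$ is the Gauss map. The Gauss image is open and dense \cite{O}, so it contains two antipodal points. Hence the complexification of $\rho_\infty$ has a zero in $U\times\bar U$, for some relatively compact disc $U$.

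In converging conformal parameters on $U$, the functions $\alpha/r_n$ and $\beta/r_n$ converge to $(a\pm\nu_\infty)\rho_\infty$. They solve equations as in Lemma~\ref{ext} with converging coefficients, since $Q/r_n\to4Hp_\infty$. By interior analytic estimates they converge on a complex neighbourhood of the diagonal. By Lemma~\ref{ext}, $r_ng\to1/\rho_\infty$ off a proper analytic subset of $U\times\bar U$. The maximum principle makes $1/\rho_\infty$ holomorphic, a contradiction.
\end{proof}

So every point of $\Sigma$ is the centre of a conformal chart $\{|z|\le2\}$ on which $\rho$ is bounded above and below, uniformly in the point. In these charts the $Q_j$ form a normal family. By Lemma~\ref{ends} and the identity theorem, no limit of this family is identically zero.

We consider families of bidiscs, each the product of one of these charts and a chart of $\bar\Sigma$. The latter is fixed unless we say otherwise. Constants will not depend on the member of the family. Let $B_r=\{|z|,|w|\le r\}$ and
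\[
\cT(r)=2+\sum_F\int_{B_r}\bigl|\log|F|\bigr| ,
\]
where $F$ runs over $g$ and $a\pm\nu_j$. When $f$ is a constant of modulus one, we also include $F=\kappa$. We call a family of meromorphic functions $S$ {\it small} if, for some $\eta,C>0$,
\[
\int_{B_r}|S|^\eta\le\Bigl(\frac{\cT(R)}{R-r}\Bigr)^C\qquad\text{whenever }\tfrac12\le r<R\le1 .
\]
Small functions form a ring, and a root of a monic polynomial with small coefficients is small. Write $\Lambda=\log(\cT(R)/(R-r))$. A small function satisfies $\int_{B_r}\log^+|S|\le C\Lambda$. If it is holomorphic, also $\sup_{B_r}\log|S|\le C\Lambda$.

We shall use the standard iteration lemma: if $\Phi$ is bounded on $[\frac12,1]$ and $\Phi(r)\le\theta\Phi(R)+C_1-C_2\log(R-r)$ with $\theta<1$, then $\Phi(\frac12)\le C_\theta(C_1+C_2)$.

Let $\cO$ be the differential ring generated by $Q_j^{\pm1}$, the differential field of $\bar Q_1,\bar Q_2$, the logarithmic derivatives of the functions $F$, and $\alpha_j^{\pm1},\beta_j^{\pm1}$. Note that $\rho\cO$ is a differential ideal.

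\begin{lemma}\label{small}
The elements of $\cO$ are small. Modulo any prime differential ideal containing $\rho$, the elements $A=\rho_z/\rho$, $B=\rho_w/\rho$, $s_j=x_j^2$ solve \eqref{lin}.
\end{lemma}

\begin{proof}
A subharmonic function $u$ satisfies $\|\nabla u\|_{L^1(B_r)}\le C\|u\|_{L^1(B_R)}/(R-r)$. Taking $u=\log|F|$, we see that $\partial F/F$ is small, for $\partial=\partial_z,\partial_w$. By averaging over $|c|=1$ we can choose $G=\partial F+cF$ with $\int\log^-|G/F|\le C$. Then, on a slightly smaller bidisc, $\|\log|G|\|_{L^1}$ is at most a power of $\cT(R)/(R-r)$. By induction on the order, applied to $G$, all the quotients of derivatives of $F$ by $F$ are small.

The functions $1/Q_j$ are small because the limits of the $Q_j$ are non-zero. Equation \eqref{sG} gives monic equations for $\alpha_j^{\pm1},\beta_j^{\pm1}$ with small coefficients. This proves the first assertion.

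From \eqref{int}, $4H\rho^2\nu_z=-\alpha\beta\gamma-Q\bar\gamma$. Eliminate $\gamma,\bar\gamma$ using the conjugate equation, and put $y=(\alpha^2\beta^2-q)/\rho$. We find
\begin{equation}\label{y}
(\rho^2-x^2)\,y^2=16H^2\rho^2(\alpha\beta\nu_z-Q\nu_w)(\alpha\beta\nu_w-\bar Q\nu_z).
\end{equation}
The right hand side is in $\cO$, since $\rho\nu_z=x_z-xA$. So $\rho y$ and $xy$ are integral over $\cO$, and hence so is $y=(a\rho y+xy)/\alpha$. Modulo the prime ideal, $x$ is therefore a unit with $x^4=q$. Dividing \eqref{odd} by $\rho x$ gives \eqref{lin}.
\end{proof}

The functions $1/g=(\alpha+\beta)/2a$ and $((a\pm\nu_j)/g)^{\pm1}$ are small. Hence
\begin{equation}\label{T}
\cT(r)\le C\int_{B_r}\log^+|g|+C\Lambda+\int_{B_r}\bigl|\log|\kappa|\bigr| ,
\end{equation}
where the last term is present only if $\kappa$ was included in $\cT$.

We shall also use the following remark. A non-zero holomorphic vector field $Y$ of bounded length on $\Sigma$ is complete. So it forces $\Sigma=\CC$, and then the bounded functions $Q_jdz^2(Y,Y)$ are non-zero constants.

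\begin{proposition}\label{unimod}
$f$ is a constant of modulus one.
\end{proposition}

\begin{proof}
Suppose not. If $f$ is not constant, \eqref{lin} has no solution, by Lemma~\ref{helm} with the roles of $z$ and $w$ exchanged. If $f$ is constant, \eqref{lin} would give $s_1=s_2$, that is, $|f|=1$. So no prime differential ideal of $\cO$ contains $\rho$. Hence $g\in\cO$, and $g$ is small.

By \eqref{T} and iteration, $\cT(\frac12)\le C$. So $g$ and $\nu_j$ are uniformly bounded on $B_{1/4}$. Thus $g(\cdot,w)^2\partial_z$ has bounded length on $\Sigma$ for every $|w|\le1/4$.

By the remark, $\Sigma=\CC$, and $q_jg^4$ and $\nu_j$ do not depend on $z$. They are real on the diagonal, so they are constant. Hence $\Sigma$ is a flat plane. As $\Delta h_j=2H\nu_j$ and $|\nabla h_j|\le1$, the divergence theorem gives $\nu_1=\nu_2=0$, a contradiction.
\end{proof}

So $q_1=q_2$. Now \eqref{lin} does have solutions, and we need more information.

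\begin{lemma}\label{rad}
The function $\kappa$ is small. Some powers of $\kappa$ and of
\[
E=\Bigl(\frac{g_w}{g}+\frac{\bar Q_1'}{4\bar Q_1}\Bigr)^4-\bar Q_1\bar Q_2
\]
are products of $\rho$ and small functions.
\end{lemma}

\begin{proof}
The radical of $\rho\cO$ is an intersection of prime differential ideals, and \eqref{lin} gives $s_1=s_2$ modulo each of them. So $\alpha_1\beta_1+\alpha_2\beta_2$ is a unit modulo $\rho$. Since
\[
[y]=-(\alpha_1\beta_1+\alpha_2\beta_2)\kappa\qquad\text{and}\qquad \rho\kappa=[x^2],
\]
$\kappa$ is integral over $\cO$. Hence $\cO[\kappa]$ is a differential ring of small functions. We must show that $\kappa=E=0$ modulo each of its prime differential ideals containing $\rho$.

Realize the relevant elements of the quotient as functions. Choose parameters with $Q_1=\bar Q_1=s_j=1$, so that $Q_2=1/\bar Q_2=\theta$ is constant. Define $u,v$ by requiring $d\log u$ and $d\log(v/u)$ to be the classes of $d\log\rho$ and $d\log\kappa$. From \eqref{nu},
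\begin{align*}
[|\nabla\nu|^2]&=[\nu^2]\bigl(K+\tfrac12a^2-\tfrac34(\nu_1^2+\nu_2^2)\bigr),\\
\Delta[\nu^2]&=[\nu^2]\bigl(6K-a^2-\tfrac72(\nu_1^2+\nu_2^2)\bigr).
\end{align*}
Multiply by $\rho^2/[\nu^2]$ and reduce. Here $\rho^2K$ becomes $AB+1$, $d\log\nu_j^2$ becomes $-2\,d\log u$, and $d\log[\nu^2]$ becomes $d\log(v/u^2)$. Together with \eqref{lin} we get
\begin{equation}\label{uv}
u_{zw}=-u,\qquad v_{zw}=-v,\qquad u_zv_w+u_wv_z=uv .
\end{equation}
Moreover $2\kappa=[y]$, and \eqref{y} becomes $y_j^2=-16H^2(A+Q_jB)^2/Q_j$.

Suppose that $\kappa\ne0$. Then $\kappa=c_1A+c_2B$ with non-zero constants $c_1,c_2$. So we may take $v=u_s$, in linear coordinates $(s,t)$ with $\partial_z\partial_w=\partial_s^2+\partial_t^2$. By \eqref{uv}, $W=u_s^2+u_t^2$ equals $u^2/2+\phi(t)$ for some function $\phi$. The flat identity $\Delta\log|\nabla u|=\operatorname{div}(\Delta u\,\nabla u/|\nabla u|^2)$ reads
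\[
3W^2-6u^2W+W\phi''-\phi'^2=4\phi'uu_t .
\]
As $u_s\ne0$, $u$ and $t$ are independent, so $\phi'\ne0$. Hence $u_t=Y(u,t)$, where
\[
4\phi'Y=-\tfrac94u^3+(\tfrac12\phi''-3\phi)u+O(u^{-1}).
\]
Differentiating $u_s^2=W-Y^2$ in $t$ gives $2WY_u=uY+\phi'-2YY_t$. The coefficient of $u^6$ gives $\phi''=0$, and then that of $u^4$ gives $3=5/2$. Therefore $\kappa=0$ and $y_1=y_2$.

If $\theta\ne1$, the equality $y_1^2=y_2^2$ says that $A^2=\theta B^2$. If $\theta=1$, then before reduction \eqref{y} expresses $y_1^2$ and $y_2^2$ by the same rational function of $x_j^2$ and its first derivatives, regular at the prime. So $[y^2]$ is a multiple of $[x^2]=\rho\kappa$. Cancelling $\kappa$ and reducing, we get $y_1+y_2=0$. Thus $y_j=0$, and again $A^2=\theta B^2$.

So $u=u(t)$ in suitable linear coordinates as above. By \eqref{uv}, $v=c(s)(u')^{-1/2}$, and then $v_{zw}=-v$ forces $\frac12+\frac34(u/u')^2$ to be constant. Hence $A,B$ are constant and $AB=-1$. It follows that $B^4=1/\theta$, which is $E=0$.
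\end{proof}

\begin{proposition}\label{none}
There are no exceptional pairs.
\end{proposition}

\begin{proof}
Fix a generic $w_0$ with $|w_0|\le1/4$, and put $\ell=\log^+(1/|\kappa(0,w_0)|)$. Since $\kappa$ is holomorphic and small, $\int_{B_r}|\log|\kappa||\le C(\Lambda+\ell)$.

Suppose first that $Q_1$ has no zeros. By Hurwitz's theorem, $\|Q_1\|$ is bounded below as well as above. So $\Sigma=\CC$, $Q_1=1$, and $\rho$ is bounded above and below on $\Sigma$. The $Q_j,\bar Q_j$ are constant, so we may use the family of all unit bidiscs of $\CC^2$. On those with $\ell=0$, Lemma~\ref{rad} gives $g=S/\kappa^m$ with $S$ small. So $\cT(r)\le C\Lambda$ by \eqref{T}, and $\cT(\frac12)\le C$.

Hence $\kappa$ is bounded on $\CC^2$, and it is a non-zero constant. Then one of the $\nu_j$ is bounded away from zero on $\Sigma$. This contradicts the divergence theorem for $\Delta h_j=2H\nu_j$.

Suppose now that $Q_1$ has a zero, of order $k$. Centre the fixed chart of $\bar\Sigma$ at this zero, and scale it so that $w\bar Q_1'/\bar Q_1-k$ and $\bar Q_1\bar Q_2$ are very small on $|w|\le1$. The function $g_1=wg_w+kg/4$ satisfies
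\[
g(z,w)=\int_0^1g_1(z,tw)\,t^{k/4-1}\,dt .
\]
So the holomorphic function $G=w^4g^4E$ satisfies $\sup_{B_r}|g|^4\le C\sup_{B_r}|G|$. On the other hand, Lemma~\ref{rad} gives $|G|\le|g|^{4-1/m}|S|^{1/m}$ with $S$ small.

Let $\mu(r)=\sup_{B_r}\log^+|g|$ and $\delta=1/4m$. The mean value inequality for a small power of $|G|$, and \eqref{T}, give
\[
\mu(r)\le(1-\delta)\mu(R)+C\Lambda,\qquad \cT(r)\le C(\mu(r)+\ell+\Lambda).
\]
Apply the iteration lemma to $\mu+\eta\cT$ with $\eta$ small. We get $\mu(\frac12)+\eta\cT(\frac12)\le C\eta\ell+C_\eta$, with $C$ independent of $\eta$. Choose $C\eta\le1/2$. Then $\kappa g^2$ is bounded at $(0,w_0)$, uniformly in the chart.

Under changes of the parameter $z$, $\kappa g^2$ transforms as $g$. So $(\kappa g^2)^2(\cdot,w_0)\,\partial_z$ is a non-zero holomorphic vector field of bounded length on $\Sigma$. By the remark preceding Proposition~\ref{unimod}, $Q_1$ has no zeros, a contradiction.
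\end{proof}

\section{Main results}

\begin{theorem}\label{main}
Let $\Phi:\Sigma\to M^2(\epsilon)\times M^2(\epsilon)$ be a PMC-immersion of a complete surface. If $\epsilon=-1$, assume that $|H|>1/2$. Then $\bar K^\perp=0$, and $\Phi$ is locally congruent to
\begin{enumerate}[1.]
\item a CMC-surface of the totally geodesic hypersurface $M^2(\epsilon)\times\RR$,
\item a product of two curves of constant curvature, or
\item one of the invariant surfaces of \cite[Proposition 4]{TU}.
\end{enumerate}
For $\epsilon=-1$ and every $0<|H|<1/2$ there are complete PMC-surfaces outside this list.
\end{theorem}

\begin{proof}
Pass to the universal covering. If it is a sphere, use (b). Otherwise, if $\bar K^\perp\not\equiv0$, the two immersions given by (a) form an exceptional pair, against Proposition~\ref{none}. So $\bar K^\perp=0$ and (b) applies. The last assertion is Example~\ref{ex}.
\end{proof}

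\begin{corollary}\label{rigid}
Let $\Phi_1,\Phi_2$ be isometric immersions of a complete simply-connected surface $\Sigma$ in $M^2(\epsilon)\times\RR$, with the same constant mean curvature $H>0$. If $\epsilon=-1$, assume that $H>1/2$. Then there are isometries $F$ of $M^2(\epsilon)\times\RR$ and $G$ of $\Sigma$ such that $\Phi_2=F\circ\Phi_1\circ G$.
\end{corollary}

\begin{proof}
By (a) and Theorem~\ref{main}, $\nu_1^2=\nu_2^2$. Now use (c).
\end{proof}

\end{document}
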